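\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\defi}[1]{{\bf\upshape\sffamily #1}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Pin}{\mathbf{Pin}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rD}{\mathrm{D}}
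\newcommand{\rtop}{\rho^{\mathrm{top}}_\lambda}
\newcommand{\rbot}{\rho^{\mathrm{bot}}_\lambda}

\title{The generalized $\rho$-decomposition from a single determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sam, VandeBogert and Weyman established divisibility, equidistribution and a product formula for the characters of certain Lie algebra homology groups in the classical types. We give a short proof that treats the four types together. The summands of the homology are the coefficients of one multivariable determinant, and all three statements follow by subtracting $n$ of its rows from $n$ others.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Sam, VandeBogert and Weyman \cite{SVW}. The theorem describes the character of $\rH_\bullet(\fn_-;L)$, where $L$ is a finite-dimensional irreducible representation of a classical Lie algebra and $\fn_-$ is the nilradical of a particular parabolic subalgebra. It is of interest for two reasons:
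\begin{enumerate}
\item When $\fn_-$ is abelian, it computes the total Betti numbers of a large family of finite length modules over polynomial rings.
\item It extends Kostant's isomorphism $\bigwedge^\bullet\fg\cong(L_\rho\otimes L_\rho)^{\oplus 2^{\operatorname{rank}\fg}}$ \cite{kostant-clifford} for classical $\fg$, which arises from trivial coefficients.
\end{enumerate}

\subsection{The Generalized $\rho$-Decomposition}

Write $m=2n+\eps$ with $\eps\in\{0,1\}$, and put $r=n+\eps$. Let $\fg=\fn_-\oplus\fl\oplus\fn$ and $\rho=(\rho_1,\dots,\rho_m)$ be as in Table~\ref{tab}. Split $[m]=\{1,\dots,m\}$ into the sets
\[
P=\{j\mid m-j\text{ is even}\},\qquad Q=\{j\mid m-j\text{ is odd}\},
\]
of sizes $r$ and $n$.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c|c|c}
Type & $\fg$ & $\fl$ & roots of $\fn$ & $\rho_j$ & $(G_{\mathrm{top}},G_{\mathrm{bot}})$\\ \hline
A & $\fgl_m$ & $\fgl_r\times\fgl_n$ & $e_i-e_k\ (i\le r<k)$ & $m-j$ & $(\fgl_r,\fgl_n)$\\
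B & $\fso_{2m+1}$ & $\fgl_m$ & $e_i+e_k\ (i<k),\ e_i$ & $m-j+\frac12$ & $(\fsp_{2n},\Pin_{2r})$\\
C & $\fsp_{2m}$ & $\fgl_m$ & $e_i+e_k\ (i<k),\ 2e_i$ & $m-j+1$ & $(\fsp_{2n},\Pin_{2r})$\\
D & $\fso_{2m}$ & $\fgl_m$ & $e_i+e_k\ (i<k)$ & $m-j$ & $(\fsp_{2n},\Pin_{2r})$
\end{tabular}
\medskip
\caption{The four cases.}\label{tab}
\end{table}

Let $L_\lambda$ be the finite-dimensional irreducible representation with highest weight $\lambda$. We keep the two conventions of \cite[\S\S6--7]{SVW}. First, in type D we take $\lambda_m\ge0$ and use the Pin representation. If $\lambda_m>0$, this is the sum of the $\fso_{2m}$-irreducibles with highest weights $(\lambda_1,\dots,\lambda_{m-1},\pm\lambda_m)$; if $\lambda_m=0$, it is the $\fso_{2m}$-irreducible itself. Second, all characters are restricted to the subtorus on which the coordinates $x_i=e^{e_i}$ are
\begin{equation}\label{eq:torus}
(x_1,\dots,x_m)=\begin{cases}
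(y_1,\dots,y_r,\ y_1,\dots,y_n)&\text{in type A},\\
(y_1,\dots,y_r,\ y_1^{-1},\dots,y_n^{-1})&\text{in types B, C, D}.
\end{cases}
\end{equation}
In the second line, $y_{n+1}=1$ when $\eps=1$.

Put $\ell=\lambda+\rho$, and let $\ell|_S$ denote the subsequence indexed by $S\subseteq[m]$. Define
\begin{align*}
\rtop&=(\lambda_{2i-1}+1-i)_{i\le r},&\rbot&=(\lambda_{2i}+r-i)_{i\le n}&&\text{in type A},\\
\rtop&=\ell|_Q-(n,\dots,1),&\rbot&=\ell|_P-(r-1,\dots,0)&&\text{in types B, C, D}.
\end{align*}
The irreducible $\fl$-summands of the homology are indexed by certain subsets $S\subseteq[m]$, which are described in \S\ref{sec:setup}.

\begin{theorem}[{\cite[Theorem 1.1]{SVW}}]\label{thm:main}
In each of the four types, and for every $\lambda$, the following hold.
\begin{description}
\item[(Divisibility)] There is a polynomial $\Phi_\lambda(t)$, with virtual characters as coefficients, such that
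\[
\sum_{i\ge0}\ch\rH_i(\fn_-;L_\lambda)\,t^i=(1+t)^n\,\Phi_\lambda(t).
\]
\item[(Equidistribution)] Group the summands of $\rH_\bullet(\fn_-;L_\lambda)$ according to the value of $S\cap Q$. The resulting $2^n$ blocks all have the same character $\Xi_\lambda$.
\item[(Product formula)] We have
\[
\ch\rH_\bullet(\fn_-;L_\lambda)=2^n\,\Xi_\lambda=2^n\,\big(\ch L^{G_{\mathrm{top}}}_{\rtop}\big)\big(\ch L^{G_{\mathrm{bot}}}_{\rbot}\big).
\]
\end{description}
\end{theorem}

As in \cite{SVW}, a symplectic character with half-integral highest weight means the quotient in Weyl's formula. The word ``virtual'' cannot be dropped (Example~\ref{ex}).

The only earlier proof known to us is the original one. It develops type A and types B, C, D separately. In each setting, the graded character is written as a determinant in $t$. Equidistribution is then deduced from a second family of determinants by M\"obius inversion, supplemented in type A by a linear system of binomial coefficients. The factorization in types B, C, D is a further computation with four parity cases, and it relies on product formulas for the Weyl denominators.

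Our starting point is the determinants of \cite{SVW}, and our proof of divisibility is theirs. The new step is to give each column its own variable $u_j$ in place of a power of $t$. This has three effects:
\begin{itemize}
\item Each summand of the homology becomes a separate coefficient, in a formula that reads the same in all types.
\item When $u_j=1$ for $j\in P$, the determinant is visibly a constant multiple of $\prod_{j\in Q}(1+u_j)$. This is equidistribution, so no relations have to be found or inverted.
\item The constant is a block triangular determinant, which gives the product formula. Neither parity cases nor denominator formulas are needed.
\end{itemize}
The argument also produces the $2^n$ equal blocks in type A with $m$ odd, where \cite[\S3]{SVW} obtains only a binomial identity (Proposition~\ref{prop:unbalanced} below). Apart from linear algebra, we use only Weyl's character formula and Kostant's homology theorem.

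Some special cases are older. In type A with $m$ even, the product formula is a Schur function identity conjectured by Ciucu and proved by Fulmek \cite{fulmek}. Fulmek and Kleber \cite[Remark 6]{FK} noted that it is a sum of Pl\"ucker relations, and those relations amount to equidistribution in this case. In type B with $\lambda=0$, the total dimension was found by Grassberger, King and Tirao \cite{GKT}. Block triangularization of alternants in reciprocal variables is a known device; see Ayyer and Behrend \cite[\S4]{AB}.

\subsection{Organization}

Part~\ref{part:1} proves the three statements for an explicit sum of alternants. In Part~\ref{part:2}, \S\ref{sec:kostant} identifies this sum with the homology and so completes the proof. The last section, which the proof does not use, recovers the total rank bound of \cite{SVW} and its results for the other maximal parabolics of $\fgl_m$.

\part{Combinatorial Aspects}\label{part:1}

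\section{Preliminaries}

\subsection{Characters}

We work in the field $K$ of rational functions in the square roots of the $y_i$, with $x$ given by \eqref{eq:torus}. For an $m$-tuple $\mu$, put
\[
A_\mu=\begin{cases}
\det(x_i^{\mu_j})_{i,j\le r}\cdot\det(x_i^{\mu_j})_{i,j>r}&\text{in type A},\\
\det(x_i^{\mu_j})_{i,j\le m}&\text{in types B, C, D}.
\end{cases}
\]
Then $A_\rho\ne0$, because the $x_i$ occurring in any one of these determinants are distinct. Also put
\[
c_\beta=\det(y_i^{\beta_j}-y_i^{-\beta_j})_{i,j\le n},\qquad
d_\alpha=\det(y_i^{\alpha_j}+y_i^{-\alpha_j})_{i,j\le r},
\]
with the convention that a column of $d_\alpha$ with $\alpha_j=0$ consists of $1$'s rather than $2$'s. Let $\rho^\rC=(n,\dots,1)$ and $\rho^\rD=(r-1,\dots,0)$. For dominant highest weights, Weyl's character formula \cite[\S24.2]{FH} reads
\begin{equation}\label{eq:weyl}
\ch L^\fl_{\mu-\rho}=\frac{A_\mu}{A_\rho},\qquad
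\ch L^{\fsp_{2n}}_\nu=\frac{c_{\nu+\rho^\rC}}{c_{\rho^\rC}},\qquad
\ch L^{\Pin_{2r}}_\nu=\frac{d_{\nu+\rho^\rD}}{d_{\rho^\rD}}.
\end{equation}

\subsection{Identities}

Call a column vector $v=(v(1),\dots,v(m))$ \defi{symmetric} if $v(r+i)=v(i)$ for $1\le i\le n$, and \defi{antisymmetric} if $v(r+i)=-v(i)$ for $1\le i\le n$.

\begin{lemma}\label{lem:rows}\leavevmode
\begin{enumerate}
\item Let $M(t)$ be an $m\times m$ matrix over $K[t]$. If the columns of $M(-1)$ are all symmetric, or all antisymmetric, then $(1+t)^n$ divides $\det M(t)$.
\item If $v_1,\dots,v_r$ are symmetric and $w_1,\dots,w_n$ are arbitrary, then
\[
\det(v_1,\dots,v_r,w_1,\dots,w_n)=\det\big(v_j(i)\big)_{i,j\le r}\cdot\det\big(w_j(r+i)-w_j(i)\big)_{i,j\le n}.
\]
In particular, adding symmetric vectors to the $w_j$ does not change this determinant.
\end{enumerate}
\end{lemma}

\begin{proof}
Subtract row $i$ from row $r+i$ for $1\le i\le n$ (in the antisymmetric case, add it). In (1), the last $n$ rows now vanish at $t=-1$. In (2), the matrix is now block triangular.
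\end{proof}

\section{Combinatorial Identities in All Types}

\subsection{Setup}\label{sec:setup}

The entries of $\ell$ are strictly decreasing. In types B, C, D they are positive, except that $\ell_m=0$ in type D when $\lambda_m=0$. We attach to $\ell$ a family of \defi{admissible} sets $S\subseteq[m]$, tuples $\mu_S$, and column vectors $a_j,b_j\in K^m$ for $j\in[m]$.

\medskip\noindent
{\bf Type A:} A set $S$ is admissible if $|S|=n$. We put $\mu_S=(\ell|_{[m]\setminus S},\ell|_S)$ and
\[
a_j=(x_1^{\ell_j},\dots,x_r^{\ell_j},0,\dots,0),\qquad b_j=(0,\dots,0,x_{r+1}^{\ell_j},\dots,x_m^{\ell_j}).
\]

\noindent
{\bf Types B, C, D:} A set $S$ is admissible if $\ell_j>0$ for all $j\in S$. To form $\mu_S$, negate the entries of $\ell$ indexed by $S$ and sort into decreasing order. Writing $x^k=(x_1^k,\dots,x_m^k)$, we put
\[
a_j=x^{\ell_j},\qquad b_j=x^{-\ell_j}\ \text{ if }\ell_j>0,\qquad b_j=0\ \text{ if }\ell_j=0.
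\]

The choice of torus \eqref{eq:torus} gives the key property of these vectors:
\begin{equation}\label{eq:key}
\text{$a_j+b_j$ is symmetric in all types;\quad $a_j-b_j$ is antisymmetric in types A, B, C.}
\end{equation}

For admissible $S$, let $\chi_S=A_{\mu_S}/A_\rho$, the character of $L^\fl_{\mu_S-\rho}$, and let
\[
\deg S=\begin{cases}
\sum_{j\in S}(m-j)-\binom n2&\text{in type A},\\
\sum_{j\in S}(m-j+1)&\text{in types B, C},\\
\sum_{j\in S}(m-j)&\text{in type D}.
\end{cases}
\]
All sums over $S$ run over admissible sets. The objects to be studied are
\[
\bH(t)=\sum_S\chi_S\,t^{\deg S},\qquad\qquad \bH_T=\sum_{S\cap Q=T}\chi_S\quad(T\subseteq Q).
\]

\subsection{Determinantal Form}

Let $u_1,\dots,u_m$ be variables, and write $u^S=\prod_{j\in S}u_j$.

\begin{proposition}\label{prop:det}
We have
\[
\det\big(a_j+(-1)^{m-j}u_jb_j\big)_{j\in[m]}=\pm A_\rho\sum_S\chi_S\,u^S.
\]
\end{proposition}

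\begin{proof}
The coefficient of $u^S$ on the left is $\prod_{j\in S}(-1)^{m-j}$ times the determinant whose $j$th column is $b_j$ for $j\in S$ and $a_j$ otherwise. It vanishes unless $S$ is admissible. Move the columns $b_j$ to the far right, one at a time, in decreasing order of $j$. The column $b_j$ passes $m-j$ others, which cancels the sign. The resulting determinant is $A_{\mu_S}$ in types B, C, D. In type A it is $(-1)^{\binom n2}A_{\mu_S}$, since the $b_j$ arrive in reverse order.
\end{proof}

\begin{corollary}\label{cor:div}
We have $\bH(t)=(1+t)^n\Phi_\lambda(t)$, where the coefficients of $\Phi_\lambda(t)$ are integer combinations of the $\chi_S$.
\end{corollary}

\begin{proof}
Set $u_j=t^{m-j}$ in types A, D and $u_j=t^{m-j+1}$ in types B, C. The determinant becomes $\pm A_\rho\bH(t)$ times a power of $t$. At $t=-1$ its columns are $a_j+b_j$ in the first case and $a_j-b_j$ in the second. By \eqref{eq:key} and Lemma~\ref{lem:rows}(1), $(1+t)^n$ divides $\bH(t)$ in $K[t]$. The claim about coefficients holds because $(1+t)^n$ is monic with integer coefficients.
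\end{proof}

\subsection{Equidistribution}

\begin{proposition}\label{prop:equi}
The $2^n$ sums $\bH_T$ have a common value $\Xi_\lambda$, and
\begin{equation}\label{eq:xi}
A_\rho\,\Xi_\lambda=\pm\det\big((a_j+b_j)_{j\in P},\ (a_j)_{j\in Q}\big).
\end{equation}
\end{proposition}

\begin{proof}
Set $u_j=1$ for $j\in P$ in Proposition~\ref{prop:det}. The $r$ columns indexed by $P$ become the symmetric vectors $a_j+b_j$. The column indexed by $j\in Q$ is
\[
a_j-u_jb_j=(1+u_j)a_j-u_j(a_j+b_j),
\]
and Lemma~\ref{lem:rows}(2) allows us to drop the last term. Hence
\[
A_\rho\sum_{T\subseteq Q}\bH_T\,u^T=\pm\prod_{j\in Q}(1+u_j)\cdot\det\big((a_j+b_j)_{j\in P},\ (a_j)_{j\in Q}\big).
\]
Every $u^T$ has the same coefficient on the right.
\end{proof}

\subsection{Factorization}

\begin{proposition}\label{prop:prod}
We have $\Xi_\lambda=\big(\ch L^{G_{\mathrm{top}}}_{\rtop}\big)\big(\ch L^{G_{\mathrm{bot}}}_{\rbot}\big)$.
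\end{proposition}

\begin{proof}
{\bf Type A.} The set $E=\{2,4,\dots,2n\}$ equals $P$ or $Q$, so no other $n$-element set has the same intersection with $Q$. Thus $E$ forms a block by itself, and $\Xi_\lambda=\chi_E$. Finally, $\mu_E-\rho=(\rtop,\rbot)$.

{\bf Types B, C, D.} Applying Lemma~\ref{lem:rows}(2) to \eqref{eq:xi} gives
\[
A_\rho\,\Xi_\lambda=\pm\,c_{\ell|_Q}\,d_{\ell|_P}.
\]
The same lemma evaluates $A_\rho$. Since $x_1\cdots x_m=1$, we may shift all exponents by a constant, so $A_\rho=\det(x^n,x^{n-1},\dots,x^{1-r})$. Add the column $x^k$ to the column $x^{-k}$ for $0<k<r$. The last $r$ columns are then symmetric, so $A_\rho=\pm\,c_{\rho^\rC}\,d_{\rho^\rD}$. Therefore
\[
\Xi_\lambda=\pm\frac{c_{\ell|_Q}}{c_{\rho^\rC}}\cdot\frac{d_{\ell|_P}}{d_{\rho^\rD}}.
\]
In the lexicographic order, each of these four determinants has positive leading coefficient, coming from its main diagonal. So does $\Xi_\lambda$, being a nonzero character. The sign is therefore $+$, and \eqref{eq:weyl} finishes the proof.
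\end{proof}

\part{Algebraic Reinterpretation}\label{part:2}

\section{Kostant's Theorem and the Generalized $\rho$-Decomposition}\label{sec:kostant}

Let $W$ be the Weyl group of $\fg$. We use the homology version of Kostant's theorem in the following form.

\begin{theorem}[\cite{kostant}]\label{thm:kostant}
Let $L$ be the finite-dimensional irreducible $\fg$-module with highest weight $\lambda$. Then
\[
\rH_\bullet(\fn_-;L)\cong\bigoplus_\mu L^\fl_{\mu-\rho},
\]
where $\mu$ runs over the $\fl$-dominant elements of the orbit $W(\lambda+\rho)$. The homological degree of the summand indexed by $\mu$ is the number of roots $\alpha$ of $\fn$ with $(\mu,\alpha)<0$.
\end{theorem}

For $\mu=w(\lambda+\rho)$, this number is the length of $w$, which is how the degree is usually stated.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The orbit $W\ell$ consists of the permutations of $\ell$ in type A, and of its signed permutations in types B and C. In type D, the group $W$ changes an even number of signs. This is no restriction if $\ell_m=0$. If $\ell_m>0$, the second summand of the Pin representation supplies the odd numbers of sign changes. So in all types, the weights $\mu$ that contribute to $\rH_\bullet(\fn_-;L_\lambda)$ are the $\mu_S$ with $S$ admissible, each occurring once.

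Next we count the roots of $\fn$ that are negative on $\mu_S$. In type A they correspond to the pairs $j<k$ with $j\in S$ and $k\notin S$, and there are $\sum_{j\in S}(m-j)-\binom n2$ of these. In the other types, a sum $\pm\ell_j\pm\ell_k$ with $j<k$ is negative exactly when $\ell_j$ carries the minus sign. So the roots $e_i+e_k$ contribute $\sum_{j\in S}(m-j)$, and in types B and C the roots $e_i$ or $2e_i$ contribute a further $|S|$. In every case the total is $\deg S$, and hence
\[
\sum_{i\ge0}\ch\rH_i(\fn_-;L_\lambda)\,t^i=\bH(t).
\]
The three assertions are now Corollary~\ref{cor:div}, Proposition~\ref{prop:equi} and Proposition~\ref{prop:prod}.
\end{proof}

\section{Consequences and Examples}

\subsection{Dimension Formula}

Let $\theta=2$ in type D with $\lambda_m>0$, and $\theta=1$ otherwise. With $(j,k)$ running over the pairs $j<k$ in $[m]$ of equal parity, define
\[
C_\lambda=\prod_{(j,k)}\frac{\ell_j-\ell_k}{\rho_j-\rho_k}\quad\text{(type A)},\qquad
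C_\lambda=\theta\prod_{(j,k)}\frac{\ell_j^2-\ell_k^2}{\rho_j^2-\rho_k^2}\prod_{j\in Q}\frac{\ell_j}{\rho_j}\quad\text{(types B, C, D)}.
\]

\begin{corollary}[{\cite[Corollary 1.2, \S\S6--10]{SVW}}]
In all types,
\[
\dim\rH_\bullet(\fn_-;L_\lambda)=C_\lambda\cdot\dim\rH_\bullet(\fn_-;\bC).
\]
In types {\rm A, C, D} this equals $2^{\dim\fn}C_\lambda$, and either $C_\lambda=1$ or $C_\lambda\ge\frac32$.
\end{corollary}

\begin{proof}
Let $y\to1$ in the product formula and apply Weyl's dimension formula, whose derivation from \eqref{eq:weyl} also works for half-integral symplectic weights. Dividing by the case $\lambda=0$ gives the first claim. The factor $\theta$ appears because $L^{\Pin_{2r}}_{\rbot}$ has two $\fso_{2r}$-summands exactly when $\ell_m>0$.

In types A, C, D the algebra $\fn_-$ is abelian, so $\rH_\bullet(\fn_-;\bC)=\bigwedge^\bullet\fn_-$. Every factor of $C_\lambda$ is at least $1$. If $\lambda_j>\lambda_{j+2}$ for some $j$, then the pair $(j,j+2)$ contributes at least $\frac32$. Suppose there is no such $j$. Then $C_\lambda=1$ in type A. In types C and D with $m\ge2$, either $\lambda=0$, or $\lambda_{m-1}>0$ and $\ell_{m-1}/\rho_{m-1}\ge\frac32$. For $m=1$ we have $C_\lambda=\theta$.
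\end{proof}

\subsection{Other Parabolics in Type A}

Now let $\fg=\fgl_{r+n}$ and $\fl=\fgl_r\times\fgl_n$ for any $r\ge n$, and put $m=r+n$. Keep the type A definitions of $x$, $\chi_S$ and $\deg S$, and let $O$ be the set of odd elements of $[m]$.

\begin{proposition}[{\cite[\S6]{SVW}}]\label{prop:unbalanced}
The graded character of $\rH_\bullet(\fn_-;L_\lambda)$ is divisible by $(1+t)^n$, and for all $i\ge0$,
\[
\sum_{|S\cap O|=i}\chi_S=\binom ni\sum_{S\cap O=\varnothing}\chi_S.
\]
\end{proposition}

\begin{proof}
The condition $r\le n+1$ was not used in Lemma~\ref{lem:rows}, Proposition~\ref{prop:det}, Corollary~\ref{cor:div}, or the identification of $\bH(t)$ with the graded character. This gives the first claim. For the second, set $u_j=t$ for $j\in O$ and $u_j=1$ otherwise. At $t=-1$ the columns are $a_j+(-1)^mb_j$, so $(1+t)^n$ divides $\sum_S\chi_S\,t^{|S\cap O|}$. This polynomial has degree at most $n$, so it is $(1+t)^n$ times its constant term.
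\end{proof}

\begin{example}\label{ex}
Take $\fg=\fgl_4$ and $\lambda=(4,2,2,0)$, so that $\ell=(7,4,3,0)$ and $Q=\{1,3\}$. The six summands, grouped into blocks, are
\[
\begin{array}{c|c|cc|cc|c}
S&\{2,4\}&\{1,2\}&\{1,4\}&\{3,4\}&\{2,3\}&\{1,3\}\\ \hline
\deg S&1&4&2&0&2&3\\
\text{dimension}&16&9&7&9&7&16
\end{array}
\]
Each block has dimension $16$. The graded dimension is
\[
9+16t+14t^2+16t^3+9t^4=(1+t)^2(9-2t+9t^2),
\]
so the coefficients of $\Phi_\lambda(t)$ need not be characters of actual representations.
\end{example}

\end{document}
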